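# The weak KAM theorem with symmetries: no convexity, and the exact replacement for amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathi and Maderna proved a weak KAM theorem for uniformly Tonelli Hamiltonians on complete manifolds. They also showed that a solution at the critical value can be chosen equivariant when the symmetry group is amenable. We prove the existence theorem for all continuous locally coercive Hamiltonians and all symmetry groups. We then determine exactly which countable groups always admit an equivariant critical solution. For convex Hamiltonians the class is strictly larger than the amenable groups: it contains a finitely presented group in which every finitely presented group embeds. For non-convex Hamiltonians and finitely generated groups it is strictly smaller. It contains all nilpotent groups, and we decide membership for virtually polycyclic groups.

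## 1. Introduction

### Setting

Manifolds are smooth, connected, second countable and without boundary. A *Hamiltonian* on $M$ is a continuous function $H:T^*M\to\mathbb R$ such that $\{(x,p):x\in K,\ H(x,p)\le c\}$ is compact for every compact $K\subset M$ and every $c$. It is *quasiconvex* if all the sets $\{p:H(x,p)\le c\}$ are convex. Solutions and subsolutions of
$$H(x,d_xu)=c \tag{HJ$_c$}$$
are continuous and are understood in the viscosity sense.

A *symmetry group* is any group $G$ acting on $M$ by $C^1$ diffeomorphisms with $H(gx,p)=H(x,p\circ d_xg)$. The action need not be free or proper. It is *cocompact* if $M=GK$ for some compact $K$. For $\rho\in\operatorname{Hom}(G,\mathbb R)$, a function $u$ is *$\rho$-equivariant* if $u\circ g=u+\rho(g)$ for all $g$.

Let $\mathcal S_c$ be the set of subsolutions of (HJ$_c$) on $M$, and $\mathcal S_c^\rho$ the set of $\rho$-equivariant ones. With $\inf\emptyset=+\infty$, put
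$$c(H)=\inf\{c:\mathcal S_c\ne\emptyset\},\qquad c(\rho)=\inf\{c:\mathcal S^\rho_c\ne\emptyset\},\qquad c_G(H)=\inf_\rho c(\rho).$$
Then $c(H)\le c_G(H)\le c(0)\le\sup_xH(x,0)$.

### Previously known results

The weak KAM theorem is due to Lions, Papanicolaou and Varadhan [LPV] on tori, to Fathi [F] on closed manifolds, and to Contreras, Iturriaga, Paternain and Paternain [CIPP] on their covers. See also Contreras [C].

Fathi and Maderna [FM] assume that $H$ is *uniformly Tonelli*. This means that $H$ is $C^2$, has positive definite fibre Hessian, and is uniformly superlinear and bounded on each set $\{|p|\le R\}$, for some complete metric. They prove:

1. There is a solution at level $c(H)$, and a $\rho$-equivariant solution at level $c(\rho)$ when this is finite (Theorems 1.1, 1.3 and 7.1).
2. If $G$ is amenable as a discrete group, then $c_G(H)=c(H)$ (Theorem 7.4). In particular, if $\pi_1$ is amenable, then the critical values $c_u$, $c_a$ of the universal and abelian covers equal the strict critical value $c_{\rm strict}$ (Theorem 1.5).

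Without symmetries, the Tonelli hypotheses are known to be unnecessary for existence; see [LPV, FS, BR, I2]. I claim no novelty for trivial $G$. For $\mathbb Z^n$ acting on $\mathbb R^n$, both statements follow from [LPV] without convexity.

To my knowledge, amenability has remained the best sufficient condition in statement 2; see [H] for amenable covers. In the other direction there are examples with $c_u<c_a$ on a surface of genus two [PP] and on certain hyperbolic 3-manifolds [R]. I know of no earlier characterization.

### New results

**Theorem A.** *Let $H$ be a Hamiltonian, $G$ a symmetry group, and suppose $c(\rho)<\infty$. The set of $c$ for which (HJ$_c$) has a $\rho$-equivariant solution is $\{c(\rho)\}$ if the action is cocompact, and $[c(\rho),\infty)$ otherwise.*

The main results concern equivariance at the lowest level $c(H)$. They involve two properties of an abstract group.

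A function $\varphi:G\to\mathbb R$ is *subadditive* if $\varphi(gh)\le\varphi(g)+\varphi(h)$. It may take negative values. For $f:G\to\mathbb R$ write $f_h(g)=f(hg)-f(h)$. Call $f$ *Lipschitz* if $\sup_h|f_h(g)|<\infty$ for each $g$. In that case the pointwise closure $X(f)$ of $\{f_h:h\in G\}$ is compact.

* **Hahn–Banach property (HB).** For every subadditive $\varphi$ there is a homomorphism $\rho:G\to\mathbb R$ with $\rho\le\varphi$.
* **Support property (S).** For every Lipschitz $f$ there are $v\in X(f)$ and a homomorphism $\rho:G\to\mathbb R$ with $v\le\rho$.

Property (HB) has been studied in the theory of functional equations [GK, B].

**Theorem B.** *Let $G$ be a symmetry group of a Hamiltonian $H$ with $c(H)<\infty$. Assume either*

*(i) $H$ is quasiconvex and $G$ has (HB), or*

*(ii) $G$ has (S).*

*Then $c_G(H)=c(H)$, and there is an equivariant solution at level $c(H)$.*

Both conditions are optimal, on every covering in dimension at least three.

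**Theorem C.** *Let $M\to M_0$ be a regular covering with deck group $G$, where $\dim M_0\ge3$.*

*(i) If $G$ fails (HB), there are a complete metric and a bounded smooth $1$-form $\theta$ on $M_0$ such that the lift $H$ of $\frac12|p+\theta|^2$ satisfies $c(H)<c_G(H)=\frac12$.*

*(ii) If $G$ fails (S), there are a complete metric and a smooth Hamiltonian $H_0$ on $M_0$, with $H_0-|p|^2$ bounded, whose lift $H$ satisfies $0=c(H)<c_G(H)$.*

*If $M_0$ is closed, the metric can be prescribed arbitrarily.*

Every countable group is such a deck group, for instance over an open handlebody of infinite genus.

For a Hamiltonian $H_0$ on $M_0$, let $c_{\rm strict}$ be the infimum of the critical values of $H_0(x,p+\omega_x)$ over smooth closed $1$-forms $\omega$. In [FM] only bounded forms are used. For uniformly Tonelli $H_0$ this gives the same number, by the smoothing theorem [FM, Theorem 8.5].

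**Corollary D.** *The equality $c_a=c_{\rm strict}$ holds for every Hamiltonian on every manifold $M_0$. If $\dim M_0\ge3$, then:*

* *$c_u=c_a$ for all uniformly Tonelli Hamiltonians $\iff$ $c_u=c_a$ for all quasiconvex Hamiltonians $\iff$ $\pi_1(M_0)$ has (HB);*
* *$c_u=c_a$ for all Hamiltonians $\iff$ $\pi_1(M_0)$ has (S).*

**Theorem E.**

*(a) Amenable groups have (HB). So do all extensions of a torsion normal subgroup by an amenable quotient.*

*(b) There is a finitely presented group with (HB) that contains every finitely presented group.*

*(c) The fundamental group of a closed orientable $3$-manifold has (HB) if and only if it is amenable.*

*(d) All nilpotent groups have (S). So do the lamplighter groups $F\wr\mathbb Z^d$ with $F$ finite, the groups $BS(1,n)$ with $n\ge2$, and the groups $\mathbb Z^d\rtimes_A\mathbb Z$ where $A$ has no eigenvalue of modulus one.*

*(e) A finitely generated group with (S) is amenable. The Klein bottle group fails (S).*

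Thus, for finitely generated groups,
$$\text{(S)}\ \Longrightarrow\ \text{amenable}\ \Longrightarrow\ \text{(HB)},$$
and neither implication can be reversed.

By (c), the converse of [FM, Theorem 1.5] is true for closed orientable 3-manifolds. By (b), it is false for closed 4-manifolds, since these realize all finitely presented groups. Proposition 9 decides (S) for all virtually polycyclic groups.

## 2. Preliminaries

Fix $o\in M$. We use four standard facts; see [BC, Chapter II], and [FS] for (V4).

* **(V1)** $\mathcal S_c$ is locally equi-Lipschitz. Hence $\{u\in\mathcal S_c:u(o)=0\}$ is relatively compact for locally uniform convergence.
* **(V2)** Subsolutions and solutions are stable under locally uniform convergence of the functions and of the equations.
* **(V3)** The maximum of two subsolutions is a subsolution.
* **(V4)** If $H$ is quasiconvex, a locally Lipschitz $u$ lies in $\mathcal S_c$ if and only if $H(x,d_xu)\le c$ almost everywhere. In that case $\mathcal S_c$ is also closed under minima.

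Facts (V2) and (V3) also apply, for $\lambda\ge0$ and continuous $w$, to
$$\lambda(u-w)+H(x,d_xu)=c. \tag{1}$$

If a locally equi-Lipschitz family is bounded above at one point, its supremum is a locally uniform limit of finite maxima. So the supremum of such a family of subsolutions is a subsolution. In the quasiconvex case, the same holds for the infimum of a family in $\mathcal S_c$ that is bounded below at one point.

**Lemma 1.** *The numbers $c(H)$, $c(\rho)$, $c_G(H)$ are greater than $-\infty$, and each defining infimum is attained when finite.*

*Proof.* On a closed coordinate ball, $H$ has a lower bound $m$. Every continuous function is touched from above by a smooth function somewhere inside the ball. Thus $\mathcal S_c=\emptyset$ for $c<m$.

Suppose $u_n\in\mathcal S_{c_n}^{\rho_n}$, $u_n(o)=0$ and $c_n\to c$. By (V1) and (V2), a subsequence converges to some $u\in\mathcal S_c$. Along it, $\rho_n(g)=u_n(go)$ converges for every $g$. The limit $\rho$ is a homomorphism, and $u\in\mathcal S_c^\rho$. This gives all three attainment statements, taking $G$ trivial for $c(H)$. ∎

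We will replace averaging over the group by a supremum.

**Lemma 2.** *Let $v\in\mathcal S_c$, and suppose $\sup_g\,(v(gz)-\rho(g))<\infty$ for some $z\in M$. Then*
$$v^\rho:=\sup_{g\in G}\,(v\circ g-\rho(g))$$
*belongs to $\mathcal S_c^\rho$, and $v^\rho\ge v$.*

*Proof.* The functions $v\circ g-\rho(g)$ lie in $\mathcal S_c$, are bounded above at $z$, and include $v$. So $v^\rho\in\mathcal S_c$ and $v^\rho\ge v$. Moreover,
$$v^\rho(kx)=\sup_g\,(v(gkx)-\rho(gk))+\rho(k)=v^\rho(x)+\rho(k).\qquad∎$$

The next lemma is the usual step in Ishii's version of Perron's method [I1].

**Lemma 3.** *Let $u$ be a subsolution of (1) that fails the supersolution test at $x_0$. For every neighbourhood $U$ of $x_0$ there is a subsolution $\hat u\ge u$ of (1), equal to $u$ outside a compact subset of $U$, with $\hat u(x_0)>u(x_0)$.*

*Proof.* There is a $C^1$ function $\psi\le u$ near $x_0$, with equality at $x_0$, for which the left side of (1) is less than $c$ at $x_0$. For small $r$, the function $\psi_1=\psi+r^2/2-|x-x_0|^2$ is a classical subsolution on the coordinate ball $B(x_0,r)$. It is less than $u$ near the boundary. Take $\hat u=\max(u,\psi_1)$ in the ball and $\hat u=u$ outside. ∎

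## 3. Proofs of Theorems A and B

### Proof of Theorem A

There is no $\rho$-equivariant solution for $c<c(\rho)$, by definition.

**The non-cocompact case.** Let $c\ge c(\rho)$, so that $\mathcal S_c^\rho\neq\emptyset$. Given a compact set $K$, choose $z\notin GK$ and put
$$u_K=\sup\{v\in\mathcal S_c^\rho:v(z)=0\}\in\mathcal S_c^\rho .$$
Suppose $u_K$ fails the supersolution test at some $x_0\in\operatorname{int}K$. Apply Lemma 3 with $\lambda=0$ and $U=\operatorname{int}K$. The orbit $Gz$ misses $K$, so $\hat u(gz)=\rho(g)$ for all $g$. By Lemma 2, $\hat u^\rho\in\mathcal S_c^\rho$. This function vanishes at $z$ and exceeds $u_K$ at $x_0$, a contradiction.

So $u_K$ is a solution in $\operatorname{int}K$. Let $K$ run through an exhaustion of $M$. A subsequence of $u_K-u_K(o)$ converges to a $\rho$-equivariant solution on $M$.

**The cocompact case: existence.** Let $M=GK$, $c=c(\rho)$ and $w\in\mathcal S_c^\rho$. For $\lambda>0$, let $\mathcal F_\lambda$ be the set of $\rho$-equivariant subsolutions $v\ge w$ of (1). Then $w\in\mathcal F_\lambda\subset\mathcal S_c^\rho$.

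For $v\in\mathcal F_\lambda$, the invariant function $v-w$ attains its minimum $m\ge0$ on $K$. By (1), $v\in\mathcal S^\rho_{c-\lambda m}$, so $m=0$. Now (V1) gives $0\le v-w\le C$ on $K$, hence on $M$, with $C$ independent of $v$ and $\lambda$. Therefore $u_\lambda=\sup\mathcal F_\lambda$ belongs to $\mathcal F_\lambda$.

Suppose $u_\lambda$ is not a solution of (1), and take $\hat u$ from Lemma 3. Then $\hat u\in\mathcal S_c$, since $\hat u\ge w$, and $\hat u-u_\lambda$ is bounded. So Lemma 2 applies. Since $w$ is equivariant, each $\hat u\circ g-\rho(g)$ is a subsolution of (1). Hence $\hat u^\rho\in\mathcal F_\lambda$, contradicting the maximality of $u_\lambda$.

Thus $u_\lambda$ solves (1). Along some sequence $\lambda\to0$, it converges to a $\rho$-equivariant solution of (HJ$_c$).

**The cocompact case: uniqueness of the level.** Let $u$ be a $\rho$-equivariant solution at any level $c$, and let $w\in\mathcal S^\rho_{c(\rho)}$. The invariant function $w-u$ has a maximum point $x_0$. For $x,y$ in a closed coordinate ball about $x_0$, maximize
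$$w(x)-u(y)-n|x-y|^2-|x-x_0|^2.$$
The maximum points $(x_n,y_n)$ tend to $(x_0,x_0)$. With $p_n=2n(x_n-y_n)$ we have, for large $n$,
$$H(x_n,p_n+2(x_n-x_0))\le c(\rho),\qquad H(y_n,p_n)\ge c.$$
The first inequality bounds $p_n$. Passing to a subsequence gives $c\le c(\rho)$. ∎

### Proof of Theorem B

Let $c=c(H)$ and $u\in\mathcal S_c$. Let $\mathcal U\subset\mathcal S_c$ be the closure of $\{u\circ h-u(ho):h\in G\}$. It is compact.

Put $f(g)=u(go)$. Then $f_h(g)$ is the value of $u\circ h-u(ho)$ at $go$. So $f$ is Lipschitz, and $X(f)$ consists of the functions $g\mapsto v(go)$ with $v\in\mathcal U$.

It suffices to find $v\in\mathcal S_c$ and a homomorphism $\rho$ such that
$$v(go)\le\rho(g)\qquad\text{for all }g. \tag{2}$$
Indeed, Lemma 2 then gives $c(\rho)=c(H)$, and Theorem A gives the solution.

In case (ii), property (S) gives (2) directly.

In case (i), put $v=\inf\mathcal U$. This lies in $\mathcal S_c$ by (V4). The function $\varphi(g)=\sup_hf_h(g)$ is subadditive, because $f_h(gk)=f_h(g)+f_{hg}(k)$. Choose a homomorphism $\rho\le\varphi$. Since $f_h(g)=-f_{hg}(g^{-1})$,
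$$v(go)=\inf_hf_h(g)=-\varphi(g^{-1})\le-\rho(g^{-1})=\rho(g).\qquad∎$$

The same proof covers a classical family of non-amenable symmetry groups.

**Corollary 4.** *Let $H$ be quasiconvex with $c(H)<\infty$. Let $G$ be a connected semisimple Lie group with finite centre, acting continuously by symmetries. Then there is a $G$-invariant solution at level $c(H)$.*

*Proof.* It suffices to show that the function $\varphi$ above is nonnegative, so that we can take $\rho=0$. Write $G=KAK$ (Cartan decomposition). Since $K$ and $\mathcal U$ are compact, $\varphi\le C$ on $K$ for some $C$.

The Weyl conjugates of $a\in A$ are $K$-conjugates of $a$, and their product is $1$. As $\varphi(1)\ge0$, subadditivity gives $\varphi(a)\ge-2C$. Hence $\varphi\ge-4C$ on $G$. Finally, $\varphi(g)\ge\varphi(g^n)/n\ge-4C/n$ for all $n\ge1$. ∎

## 4. The two group properties: proof of Theorem E

### Property (HB)

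A subadditive $\varphi$ is Lipschitz, since $-\varphi(g^{-1})\le\varphi_h(g)\le\varphi(g)$. The next lemma is known in substance; compare [GK, B].

**Lemma 5.** *Let $N\lhd G$ with $G/N$ amenable. A subadditive $\varphi$ that is nonnegative on $N$ dominates a homomorphism. In particular, $G$ has (HB) if and only if every subadditive function is nonnegative on $[G,G]$.*

*Proof.* Put $\psi(gN)=\inf_{x\in gN}\varphi(x)$. This is finite, because $\varphi(x)+\varphi(g^{-1})\ge\varphi(xg^{-1})\ge0$ for $x\in gN$. It is subadditive on $G/N$.

For $q\in G/N$, let $\rho(q)$ be the value of a right-invariant mean on the bounded function $h\mapsto\psi_h(q)$. The identity $\psi_h(qq')=\psi_h(q)+\psi_{hq}(q')$ shows that $\rho$ is a homomorphism, and $\rho\le\psi$.

For the last statement, take $N=[G,G]$, on which all homomorphisms to $\mathbb R$ vanish. ∎

**Proof of (a).** If $g^n=1$ with $n\geq1$, then $n\varphi(g)\ge\varphi(1)\ge0$. Apply Lemma 5. ∎

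**Proof of (b).** We use the mitosis construction of Baumslag, Dyer and Heller [BDH]. Its combination with a universal group and an ascending HNN extension is used in [FLM] to produce boundedly acyclic groups.

By Higman's theorem [Hi], there is a finitely presented group $U$ containing all finitely presented groups. Let $W$ be the HNN extension of $U\times U$ with stable letters $s,d$ and relations
$$s(x,1)s^{-1}=(1,x),\qquad d(x,1)d^{-1}=(x,x)\qquad(x\in U).$$
It is finitely presented, so there is an embedding $j:W\to U$. Then $\alpha(x)=j(x,1)$ is an injective endomorphism of $U$. Put
$$G=\langle U,t\mid txt^{-1}=\alpha(x),\ x\in U\rangle .$$
This group is finitely presented and contains $U$. The subgroup $N=\bigcup_{n\ge0}t^{-n}Ut^n$ is normal, and $G/N\cong\mathbb Z$.

Let $\varphi$ be subadditive on $G$. By Fekete's lemma, $\bar\varphi(g)=\lim_n\varphi(g^n)/n$ exists and lies in $[-\varphi(g^{-1}),\varphi(g)]$. The function $\bar\varphi$ is conjugation invariant, and it is subadditive on commuting pairs.

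Every element of $N$ is conjugate to some $a=j(x,1)$. Put $b=j(1,x)$. Then $a$ and $b$ commute, and $a$, $b$, $ab$ are all conjugate. Hence
$$\bar\varphi(a)=\bar\varphi(ab)\le\bar\varphi(a)+\bar\varphi(b)=2\bar\varphi(a).$$
So $\varphi\ge\bar\varphi\ge0$ on $N$, and Lemma 5 applies. ∎

**Proof of (c).** Suppose $q$ is a homogeneous quasimorphism, so that $q(g^n)=nq(g)$ for $n\in\mathbb Z$ and $|q(gh)-q(g)-q(h)|\le D$. Then $q+D$ is subadditive. If $\rho\le q+D$, evaluation on $g^n$ with $n\to\pm\infty$ gives $\rho=q$. So (HB) fails whenever some homogeneous quasimorphism is not a homomorphism.

Acylindrically hyperbolic groups have such quasimorphisms [BF, O], and these pull back under surjections. By [MO], the fundamental group of a closed orientable 3-manifold is either virtually polycyclic, or acylindrically hyperbolic, or has an acylindrically hyperbolic quotient by a normal cyclic subgroup. In the first case it is amenable. In the other two it fails (HB). Together with (a), this proves (c). ∎

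### Property (S)

Since $(f_h)_k=f_{hk}$, every $v\in X(f)$ is Lipschitz and satisfies $X(v)\subset X(f)$.

**Lemma 6.** *Let $f$ be Lipschitz. Suppose that for every finite symmetric $E\subset G$ and every $\varepsilon>0$ there are $h\in G$ and a homomorphism $\rho:\langle E\rangle\to\mathbb R$ with $f_h\le\rho+\varepsilon$ on $E$. Then some $v\in X(f)$ lies below a homomorphism $G\to\mathbb R$.*

*Proof.* For $g\in E$ we have $f_h(g)-\varepsilon\le\rho(g)\le\varepsilon-f_h(g^{-1})$. So, for each $g$, the value $\rho(g)$ is eventually defined and bounded as $E$ increases and $\varepsilon\to0$. Take pointwise limits of $f_h$ and $\rho$ along a cofinal ultrafilter on the pairs $(E,\varepsilon)$. ∎

In particular, $G$ has (S) if all its finitely generated subgroups do.

Also, $\mathbb Z^d$ has (S). Indeed, at a maximum point $h$ of $f(x)-\delta\|x\|^2$ we have $f_h(g)\le2\delta\langle h,g\rangle+\delta\|g\|^2$, and Lemma 6 applies.

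Call $N\lhd G$ *small* if for every Lipschitz $f$ on $G$ some $v\in X(f)$ is nonpositive on $N$. By compactness, it suffices to find, for each finite $E\subset N$ and each $\varepsilon>0$, an $h$ with $f_h\le\varepsilon$ on $E$.

**Lemma 7.** *Property (S) passes to quotients. If $N$ is small and $G/N$ has (S), then $G$ has (S).*

*Proof.* If $f$ is pulled back from $G/N$, then so is every $v\in X(f)$, and $v|_N=0$. Any homomorphism $\rho\ge v$ therefore vanishes on $N$. This proves the first statement.

For the second, let $f$ be Lipschitz, and take $v\in X(f)$ with $v|_N\le0$. Put $\varphi(g)=\sup_hv_h(g)$ and $F(gN)=\sup_{n\in N}v(ng)$. Then
$$F(gN)\le\varphi(g),\qquad F(hgN)\le F(hN)+\varphi(g).$$
So $F$ is finite and Lipschitz on $G/N$.

Given a finite $E\subset G$ and $\varepsilon>0$, property (S) for $G/N$ gives a coset $hN$ and a homomorphism $\rho$ with $F(hgN)-F(hN)\le\rho(g)+\varepsilon$ on $E$. Choose the representative $h$ so that $v(h)\ge F(hN)-\varepsilon$. Then $v_h\le\rho+2\varepsilon$ on $E$. Apply Lemma 6 to $v$. ∎

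For a finitely generated group with word length $|\cdot|$, put $\tau(g)=\lim_n|g^n|/n$. This function is conjugation invariant, subadditive on commuting pairs, and satisfies $\tau(g^n)=|n|\tau(g)$. Call $g$ *distorted* if $\tau(g)=0$. This includes the torsion elements.

**Lemma 8.** *Let $G$ be finitely generated and $N\lhd G$.*

*(i) If $N$ is locally finite, or is abelian and consists of distorted elements, then $N$ is small.*

*(ii) If $N\subset[G,G]$ is finitely generated abelian and contains an undistorted element, then $G$ fails (S).*

*Proof.* (i) Let $E=\{a_1,\dots,a_k\}\subset N$. In the locally finite case, take $h$ to maximize $f$ on the finite group $\langle E\rangle$.

In the abelian case, write $a^m=a_1^{m_1}\cdots a_k^{m_k}$ for $m\in\mathbb Z^k$. Then $|f(a^m)|=o(\|m\|_1)$, so $f(a^m)-\varepsilon\|m\|_1$ has a maximum point $m$. For $h=a^m$ we get $f_h(a_i)\le\varepsilon$ for all $i$.

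(ii) The function $\tau$ induces a nonzero seminorm on $N\otimes\mathbb R$. Let $\Lambda$ be the space of homomorphisms $N\to\mathbb R$ bounded by a multiple of $\tau$, with the dual norm. It is nonzero and finite dimensional, and $G$ acts on it isometrically by conjugation.

Take $\lambda\in\Lambda$ of norm one, and put
$$f(g)=\inf_{a\in N}\big(\lambda(a)+|a^{-1}g|\big)\ \ge\ -|g|.$$
Then $f$ is Lipschitz, and $f(ag)=\lambda(a)+f(g)$ for $a\in N$. Hence $f_h(a)=\lambda(hah^{-1})$. So every $v\in X(f)$ restricts on $N$ to a unit vector of $\Lambda$, and takes a positive value there. But every homomorphism $G\to\mathbb R$ vanishes on $N$. ∎

**Proposition 9.** *Let $G$ be finitely generated, with normal subgroups*
$$1=N_0\subset\dots\subset N_k=[G,G]$$
*such that each factor $N_i/N_{i-1}$ is locally finite or abelian. If each abelian factor $N_i/N_{i-1}$ consists of distorted elements of $G/N_{i-1}$, then $G$ has (S).*

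*If $G$ is virtually polycyclic, such a series exists, and for any such series the condition is also necessary.*

*Proof.* The group $G/N_k$ is an extension of a finite normal subgroup by $\mathbb Z^d$. So it has (S), by Lemmas 7 and 8(i). The same lemmas give (S) successively for $G/N_{k-1},\dots,G/N_0$.

If $G$ is virtually polycyclic, a suitable series comes from the derived series of a characteristic polycyclic subgroup of finite index in $[G,G]$. All factors of any series are finitely generated. So necessity follows from Lemma 7 and from Lemma 8(ii) applied in $G/N_{i-1}$. ∎

**Proof of (d).** For nilpotent groups we may assume finite generation. Use the lower central series $(\gamma_i)$. For $i\ge2$, the factor $\gamma_i/\gamma_{i+1}$ is generated by commutators that are central in $G/\gamma_{i+1}$. These are distorted, because $[x,y]^{n^2}=[x^n,y^n]$.

The other groups have a small normal subgroup with free abelian quotient:

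* In $F\wr\mathbb Z^d$, the base group is locally finite.
* In $BS(1,n)$, each element of $\mathbb Z[1/n]$ is conjugate to its $n$-th power, so it is distorted.
* In $\mathbb Z^d\rtimes_A\mathbb Z$, the function $\tau$ induces an $A$-invariant seminorm on $\mathbb R^d$. It vanishes on the stable and unstable subspaces, hence everywhere. ∎

**Proof of (e).** Let $G$ be finitely generated and non-amenable. Let $\mu$ be the uniform measure on a finite symmetric generating set. By Kesten's theorem [K], convolution by $\mu$ has norm less than $1$ on $\ell^2(G)$. So for some $r>1$ the function $\Phi=\sum_{n\ge0}r^n\mu^{*n}$ is finite and positive. It satisfies
$$\sum_s\mu(s)\Phi(hs)\le\Phi(h)/r.$$
It follows that $f=-\log\Phi$ is Lipschitz. By Jensen's inequality, $\sum_s\mu(s)f_h(s)\ge\log r$ for all $h$. Hence $\sum_s\mu(s)v(s)>0$ for every $v\in X(f)$. But $\sum_s\mu(s)\rho(s)=0$ for every homomorphism $\rho$. So (S) fails.

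In the Klein bottle group $\langle a,t\mid tat^{-1}=a^{-1}\rangle$, the element $a^2$ is a commutator. It is undistorted, since $\langle a,t^2\rangle\cong\mathbb Z^2$ has finite index. Apply Lemma 8(ii) to $\langle a^2\rangle$. ∎

## 5. Optimality: proof of Theorem C

Let $\pi:M\to M_0$ be the covering, and fix a complete metric on $M_0$. We will encode an obstruction in the group along a finite graph in $M_0$.

### Two lemmas

Let $\Gamma$ be a finite directed graph with vertex set $V$. Each edge $e$ goes from $e_-$ to $e_+$ and has a *label* $g_e\in G$.

A *realization* of $\Gamma$ is an embedding in $M_0$ whose edges are smooth regular curves $\gamma_e:[0,1]\to M_0$, together with a lift $\tilde a\in M$ of each vertex $a$. We require that the lift $\tilde\gamma_e$ starting at $\tilde e_-$ ends at $g_e\tilde e_+$.

Realizations exist for any labels. Join the required points in $M$, project, and put the curves in general position. This is the only place where $\dim M_0\ge3$ is used.

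Fix a smooth nondecreasing $\eta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Call a smooth function $u$ on $M$ *controlled* if the forms $d(u\circ k)$, $k\in G$, are uniformly bounded in $C^1$ on each compact set.

If $u$ is controlled, then $|du|$ is bounded over each compact subset of $M_0$. We can then make $|du|$ globally bounded by multiplying the metric of $M_0$ by a smooth function $\ge1$, equal to $1$ on any given compact set. This preserves completeness. No change is needed if $M_0$ is closed.

**Lemma 10.** *Fix a realization of $\Gamma$. Let $f:G\to\mathbb R$ be Lipschitz, and let $F:G\times V\to\mathbb R$ be such that $F(h,a)-f(h)$ is bounded. There is a controlled $u$ with*
$$u(h\tilde\gamma_e(t))=(1-\eta(t))F(h,e_-)+\eta(t)F(hg_e,e_+)\qquad\text{for all }h,e,t. \tag{3}$$

*Proof.* Define $\beta_a$ on $\pi^{-1}(\Gamma)$ by formula (3), with $F$ replaced by the indicator function of $(1,a)$. This function is compactly supported, constant near each vertex, and smooth along the edges. So it extends to a compactly supported smooth function on $M$. The invariant function $\beta=\sum_{h,a}\beta_a\circ h^{-1}$ equals $1$ on $\pi^{-1}(\Gamma)$.

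Choose a smooth $\kappa$ on $M$ with $\sum_h\kappa\circ h^{-1}=1$, the sum being locally finite. To obtain it, take a locally finite partition of unity on $M_0$ with compact supports in evenly covered sets, lift each member to one sheet, and add.

Put $\chi_a=\beta_a+(1-\beta)\kappa/|V|$. Then $\chi_a=\beta_a$ on $\pi^{-1}(\Gamma)$, and $\sum_{h,a}\chi_a\circ h^{-1}=1$ on $M$. The function $u=\sum_{h,a}F(h,a)\,\chi_a\circ h^{-1}$ satisfies (3), and
$$u\circ k-f(k)=\sum_{h,a}\big(F(kh,a)-f(k)\big)\,\chi_a\circ h^{-1}.$$
On a compact set only finitely many terms occur, and each coefficient is bounded independently of $k$. So $u$ is controlled. ∎

**Lemma 11.** *Let $H$ be a Hamiltonian, $w\in\mathcal S_c$, and $\gamma$ a smooth regular curve in $M$. Suppose that $\psi$ is $C^1$ and that $w\circ\gamma-\psi$ has a local maximum at an interior point $t_0$. Then there is $p$ with*
$$H(\gamma(t_0),p)\le c,\qquad p(\dot\gamma(t_0))=\psi'(t_0).$$
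*In particular, for almost every $t$ there is $p$ with $H(\gamma(t),p)\le c$ and $p(\dot\gamma(t))=(w\circ\gamma)'(t)$.*

*Proof.* We may assume the maximum is strict. Take coordinates $(t,y)$ in which $\gamma(t)=(t,0)$. For large $n$, the function $w(t,y)-\psi(t)-n|y|^2$ has a local maximum at a point $(t_n,y_n)$, with $(t_n,y_n)\to(t_0,0)$. The covectors $(\psi'(t_n),2ny_n)$ lie in $\{H\le c\}$, so a subsequence converges to a suitable $p$.

The last statement holds because $w\circ\gamma$ is locally Lipschitz, and is touched from above by a $C^1$ function at each point of differentiability. ∎

### Proof of Theorem C(i)

By Lemma 5, there are a subadditive $\varphi$ and $g\in[G,G]$ with $\varphi(g)<0$. Realize the graph with one vertex and one loop, labelled $g$, by a smooth embedded closed curve $\gamma:\mathbb R/\mathbb Z\to M_0$ of constant speed $\ell$.

Apply Lemma 10 with $F(h,\cdot)=f(h)=\varphi(h)$. We get a controlled $u_0$ whose derivative along every lift of $\gamma|_{[0,1]}$ is at most $\varphi(g)\eta'(t)$.

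The function $t-\eta(t)$ on $[0,1]$ defines a smooth function on $\mathbb R/\mathbb Z$. Choose a smooth $b$ on $M_0$ with $b(\gamma(t))=\varphi(g)(t-\eta(t))$. Then $u=u_0+b\circ\pi$ is controlled, and its derivative along every lift of $\gamma$ is at most $\varphi(g)<0$.

Extend $\dot\gamma/\ell$ to a unit vector field $Y$ near $\gamma$. Since $u$ is controlled, there are $a>0$ and a relatively compact neighbourhood $U$ of $\gamma$ such that $du(Y)\le-a$ over $U$. Enlarge the metric outside $\overline U$, if necessary, so that $|du|\le D$ on $M$.

Choose a smooth $\chi:M_0\to[0,1]$ supported in $U$ and equal to $1$ on $\gamma$. Put $\theta=\chi\,\langle Y,\cdot\rangle$. Then, everywhere on $M$,
$$|\theta+\varepsilon\,du|^2\le\chi^2-2\varepsilon a\chi+\varepsilon^2D^2\le\max\{\varepsilon^2D^2,\ 1-2\varepsilon a+\varepsilon^2D^2\}.$$
The right side is less than $1$ for small $\varepsilon>0$. Hence $c(H)<\frac12$.

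Now let $w\in\mathcal S_c^\rho$ for any $\rho$, and let $\tilde\gamma$ be the distinguished lift of $\gamma|_{[0,1]}$. By Lemma 11,
$$(w\circ\tilde\gamma)'+\ell\le\ell\sqrt{2c}\qquad\text{almost everywhere.}$$
The integral of $(w\circ\tilde\gamma)'$ over $[0,1]$ is $\rho(g)=0$. So $c\ge\frac12$. Constants are invariant subsolutions at level $\frac12$, so $c_G(H)=\frac12$. ∎

### Proof of Theorem C(ii)

**Step 1: a finite obstruction.** By Lemma 6, and after rescaling, there are a Lipschitz $f$ and a finite set $E\subset G$ such that
$$\text{no }h\in G\text{ and }\rho\in\operatorname{Hom}(G,\mathbb R)\text{ satisfy }f_h\le\rho+2\text{ on }E. \tag{4}$$
As $h$ varies, the vector $(\lfloor f_h(s)\rfloor)_{s\in E}$ takes finitely many values $a^1,\dots,a^k$. Say that $h$ has *type* $j$ if this vector is $a^j$.

**Step 2: the graph.** Take vertices $L_j,m_j,R_j$ for $1\le j\le k$. The *$j$-th switch* consists of the two edges $L_j\to m_j\to R_j$, both labelled $1$. Add the following edges, called *links*, each with a real *weight* $b_e$:

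* $R_j\to m_{j+1}$ for $j<k$, and $R_k\to L_k$, with label $1$ and weight $0$;
* for each $j$ and each $s\in E$, an edge $L_j\to m_1$ with label $s$ and weight $a^j_s$.

Realize this graph so that the switches are disjoint straight segments $\sigma_j:[-1,1]\to M_0$ in a coordinate ball, with $\sigma_j(0)=m_j$. Let $\tilde\sigma_j$ be the lift through $\tilde m_j$.

**Step 3: a function on the cover.** Choose $B\ge0$ with $a^i_s-B\le f_h(s)$ for all $i$, all $h$, and all $s\in E$. If $h$ has type $j$, set $F(h,\cdot)=f(h)$ at the vertices
$$m_1,\dots,m_j,\qquad R_1,\dots,R_{j-1},\qquad L_j,$$
and set $F(h,\cdot)=f(h)-B$ at all other vertices.

On each switch, the value at $m_i$ equals the value at one of the two ends. So $F(h,\cdot)$ is monotone along each switch.

On each link,
$$F(hg_e,e_+)-F(h,e_-)\ge b_e.$$
For links starting at some $R_i$, this is immediate from the definition. For links starting at $L_j$, where $j$ is the type of $h$, it says $f_h(s)\ge a_s^j$. For links starting at $L_i$ with $i\ne j$, it is the choice of $B$.

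Let $u_0$ be given by Lemma 10. Choose signs $\epsilon(h,j)=\pm1$ such that $\epsilon(h,j)\,u_0(h\tilde\sigma_j(t))$ is nondecreasing in $t$. Choose compactly supported smooth functions $\zeta_j$ on $M$ with $\zeta_j(\tilde\sigma_j(t))=t$ and with $\zeta_j=0$ on all other lifted switches. Put
$$z=\sum_{h,j}\epsilon(h,j)\,\zeta_j\circ h^{-1}.$$
This function is controlled. Let $C$ bound the absolute value of its derivative along all lifted links. Fix $\delta>0$ with $(k+1)C\delta\le1$, and set $u=u_0+\delta z$. Then $u$ is controlled, and for all $h$, all $j$ and all links $e$,
$$\Big|\frac d{dt}u(h\tilde\sigma_j(t))\Big|\ge\delta,\qquad \frac d{dt}u(h\tilde\gamma_e(t))\ge b_e\eta'(t)-C\delta. \tag{5}$$

**Step 4: the Hamiltonian.** Enlarge the metric, if necessary, so that $|du|$ is bounded. Let $Z\subset T^*M_0$ be the closure of the projection of the graph of $du$.

Since $u$ is controlled, each $(x,p)\in Z$ is a limit of projections of covectors $d_yu$ with $\pi(y)=x$. So (5) gives, for $(x,p)\in Z$,
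$$\begin{aligned}|p(\dot\sigma_j(t))|&\ge\delta&&\text{if }x=\sigma_j(t),\\ p(\dot\gamma_e(t))&\ge b_e\eta'(t)-C\delta&&\text{if }x=\gamma_e(t)\text{ for a link }e.\end{aligned} \tag{6}$$

Every closed subset of a manifold is the zero set of a smooth function with values in $[0,1]$. Take such a function for $Z$. Interpolate between it and $|p|^2$, using a cutoff in $|p|$ beyond $\sup|du|+1$. This gives a smooth Hamiltonian $H_0\ge0$ with zero set $Z$ and with $H_0-|p|^2$ bounded. Its lift $H$ satisfies $H(x,d_xu)=0$. Hence $c(H)=0$.

**Step 5: there is no equivariant subsolution at level $0$.** Suppose $w\in\mathcal S_0^\rho$.

By Lemma 11 with $\psi$ constant, and by (6), the function $w\circ\tilde\sigma_j$ has no interior local maximum. Thus
$$w(\tilde m_j)\le\max\{w(\tilde L_j),w(\tilde R_j)\}. \tag{7}$$
By Lemma 11, (6) and integration, every link satisfies
$$w(g_e\tilde e_+)-w(\tilde e_-)\ge b_e-C\delta. \tag{8}$$

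Start at $m_1$, and alternately apply (7) and the inequality (8) for the link leaving $R_i$. This gives an index $j$ with
$$w(\tilde m_1)\le w(\tilde L_j)+kC\delta.$$
Now apply (8) to the links leaving $L_j$. For every $s\in E$,
$$\rho(s)=w(s\tilde m_1)-w(\tilde m_1)\ge a^j_s-(k+1)C\delta\ge a^j_s-1.$$
If $h$ has type $j$, then $f_h(s)<a^j_s+1\le\rho(s)+2$ on $E$. This contradicts (4).

So $\mathcal S_0^\rho=\emptyset$ for every $\rho$. By Lemma 1, $c_G(H)>0$. ∎

### Proof of Corollary D

Let $M$ be the universal cover or the abelian cover of $M_0$, with deck group $G$. In both cases $\operatorname{Hom}(G,\mathbb R)=H^1(M_0;\mathbb R)$.

A closed form $\omega$ in the class $\rho$ has a $\rho$-equivariant primitive on $M$. Subtracting this primitive identifies $\mathcal S_c^\rho$ with the subsolutions of $H_0(x,d_xv+\omega_x)=c$ on $M_0$. Hence $c_G(H)=c_{\rm strict}$ for both covers.

Abelian groups have (S), so Theorem B gives $c_a=c_{\rm strict}$. If $c_a=+\infty$, this equality is trivial. The equivalences follow from Theorems B and C applied to the universal cover, since the Hamiltonian in Theorem C(i) is uniformly Tonelli. ∎

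**What remains open.** Theorem C is proved only in dimension at least three. I also do not know whether higher-rank lattices such as $SL_3(\mathbb Z)$ have (HB).
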